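\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Cancellation of Analytic Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem, due to Feldman and Propp, of determining the constructions $F$ on finite sets that can be cancelled, i.e.\ for which a bijection $F(A)\to F(B)$ yields a bijection $A\to B$ with no arbitrary choices. Every non-constant polynomial functor can be cancelled. We show that for analytic functors of finite degree the problem is undecidable. It is $\Pi^0_1$-complete already for the functors built from sums, products and unordered pairs (Corollary \ref{undecidable}). We also decide it for several classical families. No symmetric power of degree at least two can be cancelled. In fact, for every $n$ there are non-isomorphic actions of a finite abelian group whose $k$-th symmetric powers are isomorphic for all $2\le k\le n$. On the other hand, necklaces of any odd prime length can be cancelled, and so can the quotient of the fourth power by the regular Klein group.
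\end{abstract}

MS Classification 05A19, 18A25, 19A22, 03D35.

\tableofcontents

\section{Introduction}

A bijective proof often ends with a bijection $F(A)\to F(B)$, where $F$ is some construction on finite sets, while what is wanted is a bijection $A\to B$. D.~Feldman and J.~Propp, cf.\ \cite{FP}, posed the general problem of determining when $F$ can be cancelled in such a situation. They made it precise and gave a criterion, which amounts to the following: $F$ must reflect isomorphism of $G$-sets, for every finite group $G$. They applied it to disjoint unions, products and Cartesian powers. As the criterion quantifies over all finite groups and all their finite actions, it does not by itself tell us which constructions can be cancelled.

The most familiar constructions are A.~Joyal's analytic functors of finite degree, cf.\ \cite{J}. These are the finite sums of functors $X\mapsto X^n/H$, with $H$ a permutation group. If all the groups $H$ are trivial, the functor is polynomial, and it can be cancelled unless it is constant. Our main result says that for analytic functors there is no effective answer to the problem: no algorithm decides whether such a functor can be cancelled. This is so even if the only symmetry allowed is that of an unordered pair.

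All our arguments are carried out on what we call critical pairs. These are pairs of $G$-sets that are isomorphic over every proper subgroup of $G$ but have different numbers of $G$-fixed points. If $F$ cannot be cancelled, then it identifies the two members of some critical pair, and whether it does so is expressed by a single Diophantine equation. We solve this equation for symmetric powers, we show that it has no solutions for some other quotients of powers, and finally we show that it can be made to simulate any Diophantine equation.

Here is the plan of the paper. In Section \ref{sec-canc}, we recall the definition of cancellation, introduce critical pairs and give a few examples.

In Section \ref{sec-sym}, we deal with symmetric powers. We show, Theorem \ref{sym}, that for any $n$ and any $I\subseteq\{2,\dots,n\}$ there are two $G$-sets whose $k$-th symmetric powers, for $1\le k\le n$, are isomorphic exactly when $k\in I$. Thus no finite family of higher symmetric powers can be cancelled, even jointly. The same proof works for $k$-element subsets.

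In Section \ref{sec-cyc}, we show that symmetries do not always prevent cancellation. The functor $X^p/C_p$, with $C_p$ the cyclic group of rotations, can be cancelled for every odd prime $p$, although it cannot for $p=2$. The quotient of $X^4$ by the regular Klein group can be cancelled, although the quotient by $C_4$ cannot. The positive statements are contained in Theorem \ref{cyclic}.

In Section \ref{sec-dio}, we associate to each integer polynomial $D$ an analytic functor that can be cancelled if and only if $D$ has no integer zero, Theorem \ref{main}. Undecidability follows, and it persists for the actions of one fixed abelian $2$-group. The standard facts that we use are collected in the Appendix.

The best known cancellation procedure is the involution principle of A.~Garsia and S.~Milne, cf.\ \cite{GM}, which was recognized in \cite{FP} as the cancellation of a disjoint summand. For finite structures, $A^n\cong B^n$ implies $A\cong B$ by a theorem of L.~Lov\'asz, cf.\ \cite{Lo}. The work of Feldman and Propp on products was continued by P.~Bajpai and P.~Doyle, cf.\ \cite{BD}, who settled the case of infinite sets. Symmetric powers of $G$-sets have been studied mainly as operations on Burnside rings, cf.\ \cite{DS}, \cite{R}, \cite{BS}. We know of no earlier result on the decidability of cancellation, nor of an earlier form of Theorems \ref{sym} and \ref{cyclic}.

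We claim no novelty for Section \ref{sec-canc}. In particular, our critical pairs come from the idempotents of D.~Gluck and T.~Yoshida, cf.\ \cite{Gl}, \cite{Y}. The idea of reducing Hilbert's tenth problem to a question about counting, by realizing polynomials through sums and products of structures, was used for other problems in \cite{IR} and \cite{HN}. There the questions are inequalities between counts. Here we have only equalities, and the reduction depends on the fact that the number of fixed unordered pairs can go down when the number of fixed points goes up.

\section{Cancellable functors}\label{sec-canc}

\subsection{Preliminaries, marks}

All groups and all $G$-sets in this paper are finite, and $0\in\N$. By a {\em construction} we mean an endofunctor of the category of finite sets and bijections. If $F$ is a construction and $A$ is a $G$-set, then $F(A)$ is a $G$-set. An {\em analytic functor} will always be one of finite degree, i.e.\ of the form
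\[ F(X)=\sum_{i=1}^m X^{n_i}/H_i,\qquad H_i\le S_{n_i}. \]
It is {\em polynomial} if all $H_i$ are trivial. We write $X$ for the identity functor, $\Sym^k$ for $X^k/S_k$, and $P$ for $\Sym^2$. Thus $P(A)$ is the set of unordered pairs $\{x,y\}$, with $x=y$ allowed.

For a subgroup $K\le G$, the {\em mark} $\varphi_K(A)$ is the number of points of $A$ fixed by $K$. Marks preserve sums and products. By Burnside's theorem, cf.\ \cite{Bu}, two $G$-sets $A$ and $B$ are isomorphic if and only if $\varphi_K(A)=\varphi_K(B)$ for all $K\le G$.

\subsection{The basic definition}

A {\em cancellation rule} for a construction $F$ assigns to each triple $(A,B,f)$, where $f:F(A)\to F(B)$ is a bijection, a bijection $\kappa(f):A\to B$, so that
\[ \kappa\bigl(F(\beta)\circ f\circ F(\alpha)^{-1}\bigr)=\beta\circ\kappa(f)\circ\alpha^{-1} \]
for all bijections $\alpha:A\to A'$ and $\beta:B\to B'$. We say that $F$ is {\em cancellable} if it has a cancellation rule. The following is, in essence, the criterion of \cite{FP}.

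\begin{proposition}\label{criterion}
A construction $F$ is cancellable if and only if, for every group $G$ and all $G$-sets $A$ and $B$, $F(A)\cong F(B)$ implies $A\cong B$.
\end{proposition}

{\it Proof.}~ Let $\kappa$ be a rule and $f:F(A)\to F(B)$ an isomorphism of $G$-sets. Taking for $\alpha$ and $\beta$ the actions of $g\in G$, we see that $\kappa(f)$ is equivariant.

Conversely, the triples $(A,B,f)$ form a groupoid, with the pairs $(\alpha,\beta)$ as morphisms. Choose one triple in each isomorphism class, and let $G$ be its automorphism group. Then $f$ is an isomorphism of $G$-sets, so there is an isomorphism of $G$-sets $h:A\to B$. Put $\kappa(F(\beta) f F(\alpha)^{-1})=\beta h\alpha^{-1}$. As $h$ is equivariant, this is well defined, and it is a cancellation rule. $~\Box$

\subsection{Critical pairs}

A pair $(A,B)$ of $G$-sets is {\em critical} if $\varphi_K(A)=\varphi_K(B)$ for every proper subgroup $K<G$, and $\varphi_G(A)\ne\varphi_G(B)$.

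\begin{lemma}\label{critical}
Let $F$ be a construction.
\begin{enumerate}
\item If $(A,B)$ is critical, then $F(A)\cong F(B)$ if and only if $\varphi_G(F(A))=\varphi_G(F(B))$.
\item $F$ fails to be cancellable if and only if $F(A)\cong F(B)$ for some critical pair $(A,B)$.
\item If $(A,B)$ is critical and $G$ has a normal subgroup of prime index $p$, then $\varphi_G(A)\equiv\varphi_G(B)\pmod p$.
\end{enumerate}
\end{lemma}

{\it Proof.}~ Ad 1. For $K<G$, the sets $A$ and $B$ are isomorphic as $K$-sets, and hence so are $F(A)$ and $F(B)$. Thus only the mark at $G$ remains to be compared.

Ad 2. If $A\not\cong B$ and $F(A)\cong F(B)$, restrict the actions to a minimal subgroup at which the marks of $A$ and $B$ differ. The converse is clear from Proposition \ref{criterion}.

Ad 3. If $K$ is such a subgroup, then $G/K$ acts on the points fixed by $K$. So $\varphi_G(A)\equiv\varphi_K(A)=\varphi_K(B)\equiv\varphi_G(B)\pmod p$. $~\Box$

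\vskip 2mm

Let $G$ be abelian and let $\mu$ be the M\"obius function of its lattice of subgroups. Let $t$ be a positive integer such that all the numbers
\[ \Delta_K=\frac{t\,\mu(K,G)}{[G:K]}\qquad (K\le G) \]
are integers. We define $G$-sets
\[ \Delta^+=\sum_{\Delta_K>0}\Delta_K\cdot G/K,\qquad \Delta^-=\sum_{\Delta_K<0}(-\Delta_K)\cdot G/K. \]
The following is a special case of the idempotent formula of \cite{Gl}, \cite{Y}.

\begin{lemma}\label{pairs}
For any $G$-set $C$, the $G$-sets $A=\Delta^-+C$ and $B=\Delta^++C$ form a critical pair, and $\varphi_G(B)-\varphi_G(A)=t$.
\end{lemma}

{\it Proof.}~ The mark $\varphi_L(G/K)$ is $[G:K]$ if $L\le K$, and $0$ otherwise. Hence $\varphi_L(B)-\varphi_L(A)=t\sum_{K\ge L}\mu(K,G)$. This is $t$ for $L=G$, and $0$ for $L<G$. $~\Box$

\subsection{Simple examples}\label{examples}

1. {\em Polynomial functors.} If $F=\sum_iX^{n_i}$ is not constant, then $\varphi_K(F(A))=\sum_i\varphi_K(A)^{n_i}$ is a strictly increasing function of $\varphi_K(A)$. So $F$ is cancellable.

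2. {\em Cyclic groups.} If $G$ is generated by $g$, then
\[ \varphi_G(A^n/H)=\frac1{|H|}\sum_{h\in H}\ \prod_{c}\varphi_{\langle g^{|c|}\rangle}(A), \]
where $c$ runs over the cycles of $h$. When the marks at proper subgroups are kept fixed, this is a polynomial in $\varphi_G(A)$ of degree $n$ with non-negative coefficients. Hence a non-constant analytic functor $F$ never identifies a critical pair for a cyclic group. It follows that, for any group, $F(A)\cong F(B)$ forces $A$ and $B$ to have the same permutation character. So the failures of cancellation found below cannot be seen in cycle indices.

3. {\em The Klein pair.} Let $G=(\Z/2)^2$ and $t=2$. Then $\Delta^-$ is the sum of the three different orbits of size two, and $\Delta^+$ consists of two fixed points and a free orbit. This is the classical Brauer relation of $G$. Each of the two sets has three fixed unordered pairs, so $P(\Delta^-)\cong P(\Delta^+)$.

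\section{Symmetric powers}\label{sec-sym}

\subsection{Multisets and their fixed points}

We treat symmetric powers and subsets together. Fix a set $R\subseteq\N$ that contains $0$ and $1$. Let $M_k(A)$ be the set of functions $A\to R$ whose values add up to $k$. For $R=\N$ we have $M_k=\Sym^k$, and for $R=\{0,1\}$ the elements of $M_k(A)$ are the $k$-element subsets of $A$. In any case $M_1=X$.

Put $e(z)=\sum_{i\in R}z^i$. A function on a $G$-set $A$ is fixed if and only if it is constant on the orbits. Hence
\begin{equation}\label{W}
W_A(z):=\sum_{k\ge0}\varphi_G(M_k(A))\,z^k=\prod_{O}e(z^{|O|}),
\end{equation}
where $O$ runs over the orbits of $A$.

\subsection{The failure of cancellation}

\begin{theorem}\label{sym}
Let $n\ge2$ and $I\subseteq\{2,\dots,n\}$. There are an abelian group $G$ and $G$-sets $A$, $B$ of the same, arbitrarily large, cardinality such that for $1\le k\le n$
\[ M_k(A)\cong M_k(B)\quad\mbox{if and only if}\quad k\in I. \]
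\end{theorem}

Taking $I=\{2,\dots,n\}$ and arguing as in the first half of the proof of Proposition \ref{criterion}, we get at once

\begin{corollary}\label{sym-cor}
The functor $\Sym^k$ is cancellable only for $k=1$. Moreover, for $n\ge 2$, no rule natural in $A$ and $B$ produces a bijection $A\to B$ from a family of bijections $\Sym^k(A)\to\Sym^k(B)$, $2\le k\le n$, even if it need only be defined for large sets. The same holds for $k$-element subsets. $~\Box$
\end{corollary}

For the proof of the theorem we fix $R$, $n$ and $I$, and we put
\[ t=n!,\qquad G=(\Z/2)^s\times\Z/t,\qquad N=2^s-1. \]
All the estimates below refer to $s\to\infty$.

By (\ref{hall}), if $\mu(K,G)\ne0$ then $G/K\cong(\Z/2)^k\times\Z/m$, where $m$ is an odd square-free divisor of $t$. In that case $\mu(K,G)/[G:K]=\pm2^{\binom k2-k}/m$. As $\binom k2-k\ge-1$ and $2m$ divides $t$, all the numbers $\Delta_K$ are integers. Thus $\Delta^+$ and $\Delta^-$ are defined.

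Let $\sigma_d$ be the sum of $\mu(K,G)$ over the subgroups $K$ of index $d$. The group $G/2G$ has rank $s+1$, and the odd part of $G$ is cyclic. So, for $d=2^km\le n$ with $m$ odd, we have
\begin{equation}\label{sigma}
\sigma_d=\mu(m)\,(-1)^k\,2^{\binom k2}\gauss{s+1}{k}_2,
\end{equation}
where $\mu(m)$ is the number-theoretic M\"obius function. The non-zero terms of the sum $\sigma_d$ are all equal. Therefore
\begin{equation}\label{few}
\Delta^-\mbox{ has }O(N^{\log_2d})\mbox{ orbits of size }d,\mbox{ for }d\le n.
\end{equation}

We define a power series
\[ \Lambda(z)=\sum_d\frac{\sigma_d}{d}\,\log e(z^d)=\sum_{j\ge1}\ell_jz^j. \]
By (\ref{W}), for any pair $A=\Delta^-+C$, $B=\Delta^++C$ we have
\begin{equation}\label{ratio}
W_B=W_A\cdot\exp(t\Lambda).
\end{equation}

The integrality in the next lemma is related to known divisibility properties of M\"obius functions of groups, cf.\ \cite{HIO}. We verify it directly.

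\begin{lemma}\label{log}
The coefficients $\ell_1,\dots,\ell_n$ are integers. Moreover $\ell_1=1$, $\ell_2=-N+O(1)$, and $\ell_j=O(N^{\log_2j})$ for $j\le n$.
\end{lemma}

{\it Proof.}~ Let $\Lambda_0$ be the series $\Lambda$ for $e(z)=1/(1-z)$. Its coefficient at $z^j$ is $\frac1j\sum_{d\mid j}\sigma_d$. Let $j=2^km\le n$ with $m$ odd. By (\ref{sigma}), the sum $\sum_{d\mid j}\sigma_d$ has the factor $\sum_{d\mid m}\mu(d)$, so it vanishes unless $m=1$. For $m=1$ it equals $(-1)^k2^{\binom{k+1}2}\gauss sk_2$, by (\ref{partial}). Thus
\[ \Lambda_0(z)\equiv\sum_{k\ge0}(-1)^k\,2^{\binom k2}\gauss sk_2\,z^{2^k}\pmod{z^{n+1}}. \]
In general we can write $e(z)=\prod_{i\ge1}(1-z^i)^{-\gamma_i}$, where the $\gamma_i$ are integers independent of $s$, and $\gamma_1=1$. Then $\Lambda(z)=\sum_i\gamma_i\Lambda_0(z^i)$. As $\gauss s1_2=N$ and $\gauss sk_2=O(N^k)$, the lemma follows. $~\Box$

\vskip 2mm

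Now we put
\[ w(z)=\frac{\exp(t\Lambda(z))-1}{tz},\qquad u(z)=1+\sum_{2\le k\le n,\ k\notin I}z^{k-1}. \]

\begin{lemma}\label{orbits}
There are integers $m_1,\dots,m_{n-1}$ such that
\[ \frac{u(z)}{w(z)}\equiv\prod_{d=1}^{n-1}e(z^d)^{m_d}\pmod{z^n}, \]
and $m_d=(1+o(1))\,N^d/d$ for each $d$.
\end{lemma}

{\it Proof.}~ We have
\begin{equation}\label{w}
w\equiv\frac{\Lambda}{z}\cdot\sum_{i=1}^n\frac{t^{i-1}}{i!}\,\Lambda^{i-1}\pmod{z^n}.
\end{equation}
The numbers $t^{i-1}/i!$ are integers, since $t=n!$. So, by Lemma \ref{log}, the series $w$ has constant term $1$ and integer coefficients modulo $z^n$. The same is then true of $u/w$, and the integers $m_d$ exist by \ref{products}.

Substitute $z=x/N$ and take limits coefficientwise, modulo $x^n$. We have $\log_2j<j$ for $j\ge1$, and $\log_2j<j-1$ for $j\ge3$. Hence Lemma \ref{log} gives $\Lambda\to0$ and $\Lambda/z\to1-x$. By (\ref{w}), $w\to1-x$. Clearly $u\to1$, and so $\log(u/w)\to\sum_jx^j/j$.

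Write $\log e(z)=\sum_i\varepsilon_iz^i$, where $\varepsilon_1=1$. Comparing the coefficients at $z^j$ in $\log(u/w)$ we obtain
\[ \sum_{d\mid j}m_d\,\varepsilon_{j/d}=(1+o(1))\,N^j/j\qquad(j<n). \]
By induction on $j$, the terms with $d<j$ are $O(N^{j-1})$. This gives the estimate for $m_j$. $~\Box$

\vskip 2mm

{\it Proof of Theorem \ref{sym}.}~ By (\ref{few}) and Lemma \ref{orbits}, for large $s$ the set $\Delta^-$ has at most $m_d$ orbits of size $d$, for each $d<n$. The group $G$ has a quotient of each order $d<n$. So we can choose $C$ in such a way that $A=\Delta^-+C$ has exactly $m_d$ orbits of size $d$, for each $d<n$. Put $B=\Delta^++C$. By Lemma \ref{pairs}, the pair $(A,B)$ is critical. As $G$ is not trivial, $|A|=|B|$, and this number is at least $m_1$, which tends to infinity.

By (\ref{W}) and the choice of $C$, we have $W_A\equiv u/w\pmod{z^n}$. Hence, by (\ref{ratio}),
\[ W_B-W_A=tz\,w\,W_A\equiv tz\,u\pmod{z^{n+1}}. \]
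For $1\le k\le n$, the coefficient of the right hand side at $z^k$ vanishes if and only if $k\in I$. The theorem now follows from Lemma \ref{critical}.1. $~\Box$

\vskip 2mm

{\bf Remarks}
\begin{enumerate}
\item The bound $n$ cannot be removed. If $\Sym^k(A)\cong\Sym^k(B)$ for all large $k$, then $A\cong B$. Otherwise we could assume that $(A,B)$ is critical. The group is not trivial, by Example 2 of \ref{examples}, so $|A|=|B|>0$. Then $W_B-W_A$ is a non-zero rational function vanishing at infinity, and so it is not a polynomial, a contradiction.
\item An infinite set of degrees is not always enough. For the Klein pair
\[ W_B-W_A=\frac{1}{(1-z)^2(1-z^4)}-\frac1{(1-z^2)^3}=\frac{2z}{(1+z^2)(1-z^2)^3}. \]
This is an odd function, so all the even symmetric powers of these two six-element sets are isomorphic.
\item Every finite abelian group is a Galois group over $\mathbb Q$. Thus, for each $n$, there are non-isomorphic finite \'etale $\mathbb Q$-schemes whose $k$-th symmetric powers are isomorphic for all $2\le k\le n$.
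\end{enumerate}

\section{Cyclic powers vs symmetric powers}\label{sec-cyc}

Let $p$ be a prime, $k\ge1$, and $E=(\Z/p)^k$. The group $E$ acts by translations on the set $A^E$ of functions $E\to A$, and we put $T_E(A)=A^E/E$. For $k=1$ this is the set of necklaces of length $p$ with beads in $A$. In particular $T_{\Z/2}=P$ is not cancellable.

\begin{theorem}\label{cyclic}
The analytic functor $T_E$ is cancellable in each of the following cases:
\begin{enumerate}
\item $p$ is odd and does not divide $k+1$;
\item $p=k=2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The functor of necklaces of prime length $p$ is cancellable if and only if $p$ is odd. $~\Box$
\end{corollary}

We first compute the equation attached to a critical pair.

\begin{lemma}\label{theta}
Let $(A,B)$ be a critical pair of $G$-sets. Put $a=\varphi_G(A)$, $b=\varphi_G(B)$ and $p^r=|\Hom(G,\Z/p)|$. Then
\[ \varphi_G(T_E(B))-\varphi_G(T_E(A))=\Theta(b)-\Theta(a), \]
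where
\[ \Theta(x)=\sum_{j=0}^k\gauss kj_p\,c_j\,\frac{x^{p^{k-j}}}{p^{k-j}},\qquad c_j=\prod_{i=0}^{j-1}\bigl(1-p^{r-1+i}\bigr). \]
\end{lemma}

{\it Proof.}~ The actions of $G$ and $E$ on $A^E$ commute. Suppose that $y\in A^E$ has stabilizer $L$ in $E$. Its $E$-orbit has $[E:L]$ elements, all with the same stabilizer. This orbit is fixed by $G$ if and only if there is a function $\rho:G\to E/L$ such that
\begin{equation}\label{twist}
g\cdot y=\rho(g)\cdot y\quad\mbox{for all }g\in G.
\end{equation}
Such a $\rho$ is unique, it is a homomorphism, and it is the same for all the elements of the orbit.

For $L\le M\le E$ and $\rho\in\Hom(G,E/L)$, let $n_A(M,\rho)$ be the number of those $y$ that are fixed by $M$ and satisfy (\ref{twist}). By M\"obius inversion over the stabilizers,
\[ \varphi_G(T_E(A))=\sum_{L\le M\le E}\frac{\mu(L,M)}{[E:L]}\sum_{\rho\in\Hom(G,E/L)}n_A(M,\rho). \]
The functions counted by $n_A(M,\rho)$ are the equivariant maps $E/M\to A$, where $G$ acts on $E/M$ by translations through $\rho$. If $K$ is the kernel of this action, then $E/M$ is a sum of copies of $G/K$, and
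\[ n_A(M,\rho)=\varphi_K(A)^{[E:M]/[G:K]}. \]
For $K\ne G$ this number is the same for $A$ and for $B$. We have $K=G$ if and only if $\rho$ takes values in $M/L$. There are $[M:L]^r$ such homomorphisms, and for each of them $n_A(M,\rho)=a^{[E:M]}$.

Thus, apart from the terms common to $A$ and $B$, a subgroup $M$ of order $p^j$ contributes $a^{[E:M]}$ multiplied by
\[ \sum_{L\le M}\frac{\mu(L,M)\,[M:L]^r}{[E:L]}=\frac1{p^{k-j}}\sum_{i=0}^j\gauss ji_p(-1)^ip^{\binom i2}p^{(r-1)i}=\frac{c_j}{p^{k-j}}. \]
Here we have used (\ref{hall}) and (\ref{binomial}). There are $\gauss kj_p$ such subgroups $M$. $~\Box$

\vskip 2mm

{\it Proof of Theorem \ref{cyclic}.}~ By Lemmas \ref{critical} and \ref{theta}, we need to show that $\Theta(a)\ne\Theta(b)$ for every critical pair. If $r\le1$, then $c_0=1$, $c_1\ge0$ and $c_j=0$ for $j\ge2$. So $\Theta$ is strictly increasing on $[0,\infty)$. We can therefore assume that $r\ge2$.

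Ad 1. Put $t=b-a$. Then $t\ne0$, and $p$ divides $t$ by Lemma \ref{critical}.3. Let $q$ be a power of $p$. We have
\[ \frac{b^q-a^q}{qt}=\sum_{i=1}^q\binom{q-1}{i-1}a^{q-i}\,\frac{t^{i-1}}{i}. \]
Since $p$ is odd, $t^{i-1}/i$ has positive $p$-adic valuation for $i\ge2$. So the sum is $p$-integral and congruent to $a^{q-1}$ modulo $p$. For $q=1$ it equals $1$. For $q>1$ it is congruent to $0$ if $p$ divides $a$, and to $1$ otherwise. As $r\ge2$, all the $c_j$ are integers congruent to $1$ modulo $p$, and so are the Gaussian coefficients. Hence, modulo $p$,
\[ \frac{\Theta(b)-\Theta(a)}{t}\equiv\begin{cases}1&\mbox{if $p$ divides $a$,}\\ k+1&\mbox{otherwise.}\end{cases} \]
In both cases this is not zero.

Ad 2. Put $c=2^{r-1}-1\ge1$. Then $c_1=-c$ and $c_2=c(2c+1)$, so
\[ \Theta'(x)=x^3-3cx+2c^2+c. \]
For $x\ge0$, the inequality of arithmetic and geometric means gives $x^3+c^2+c^2\ge3c^{4/3}x\ge3cx$. Thus $\Theta'(x)\ge c>0$, and $\Theta$ is strictly increasing on $[0,\infty)$. $~\Box$

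\vskip 2mm

{\bf Remark} Necklaces of length four are not cancellable, as the Klein pair shows. The beads of a fixed necklace form an invariant set. If there are four different beads, the group must act on them by rotations, and so through a cyclic group. This does not happen in $\Delta^-$ or in $\Delta^+$. So in $\Delta^-$ the fixed necklaces are $xxyy$ and $xyxy$, for each of the three orbits $\{x,y\}$. In $\Delta^+$ they are the six necklaces made of the two fixed points. Now Lemma \ref{critical} applies.

\section{Cancellation vs Diophantine equations}\label{sec-dio}

\subsection{The undecidability theorem}

Let $\cT$ be the smallest class of functors that contains $X$ and the constants $0$ and $1$, and is closed under sums, products and the operation $F\mapsto P\circ F$. We have
\[ P\circ(F+F')\cong P\circ F+F\times F'+P\circ F',\qquad P\circ(X^n/H)\cong X^{2n}/(H\wr S_2). \]
So each functor in $\cT$ is analytic, and its groups $H_i$ can be computed from an expression that defines it. For $k\ge1$ we put $G_k=(\Z/2)^2\times\Z/2^k$.

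\begin{theorem}\label{main}
From a polynomial $D\in\Z[v_1,\dots,v_l]$, $l\ge1$, one can compute an expression for a functor $F_D\in\cT$ such that the following are equivalent:
\begin{enumerate}
\item $D$ has a zero in $\Z^l$;
\item there are non-isomorphic $G_{2l}$-sets $A$ and $B$ with $F_D(A)\cong F_D(B)$;
\item $F_D$ is not cancellable.
\end{enumerate}
\end{theorem}

We record the consequences first.

\begin{corollary}\label{undecidable}
\begin{enumerate}
\item It is undecidable whether an analytic functor is cancellable. The problem is $\Pi^0_1$-complete, even for the functors in $\cT$.
\item There is an abelian $2$-group $G$ such that it is undecidable whether a functor in $\cT$ reflects isomorphism of $G$-sets.
\item There is a functor in $\cT$, computable from the axioms of ZFC, that is cancellable if and only if ZFC is consistent.
\end{enumerate}
\end{corollary}

{\it Proof.}~ By Proposition \ref{criterion}, a failure of cancellation can be found by searching through all $G$, $A$, $B$. So the problem is $\Pi^0_1$. Let $U(w,v_1,\dots,v_l)$ be the polynomial from \ref{dprm}. By Theorem \ref{main}, the map sending $w$ to $F_{U(w,-)}$ reduces the complement of the halting problem both to cancellability and to reflection of isomorphism of $G_{2l}$-sets. This proves 1 and 2. For 3, take for $w$ the index of a machine that searches for a contradiction in ZFC. $~\Box$

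\subsection{The functor associated to a polynomial}

For constructions $F$ and $F'$ we put
\[ \langle F,F'\rangle=(F+F')\times(F+F')+F. \]

\begin{lemma}\label{pairing}
For $G$-sets $A$ and $B$, we have $\langle F,F'\rangle(A)\cong\langle F,F'\rangle(B)$ if and only if $F(A)\cong F(B)$ and $F'(A)\cong F'(B)$.
\end{lemma}

{\it Proof.}~ The function $(x,y)\mapsto(x+y)^2+x$ is injective on $\N^2$, since its value is at least $(x+y)^2$ and less than $(x+y+1)^2$. Apply this to the marks at each subgroup. $~\Box$

\vskip 2mm

Fix $k\ge1$. We define functors in $\cT$ by
\[ Q=Q_1=P+2X,\qquad Q_{j+1}=P\circ Q_j. \]
For a $G$-set $A$, we put
\[ q(A)=\bigl(\varphi_G(Q_1(A)),\dots,\varphi_G(Q_k(A))\bigr)\in\N^k. \]
Let $V\in\Z[x_1,\dots,x_k]$. Write $V=V^+-V^-$, where $V^+$ and $V^-$ have coefficients in $\N$. These two polynomials can be evaluated at functors, by means of sums and products. We put
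\[ J_V=V^+(Q_1,\dots,Q_k)\times2X\ +\ V^-(Q_1,\dots,Q_k)\times P \]
and $\Phi_V=\langle Q,J_V\rangle$. Clearly $\Phi_V\in\cT$.

\begin{lemma}\label{switch}
Let $(A,B)$ be a critical pair for any group $G$. Then $\Phi_V(A)\cong\Phi_V(B)$ if and only if $Q(A)\cong Q(B)$ and $V(q(A))=0$.
\end{lemma}

{\it Proof.}~ By Lemma \ref{pairing}, either condition implies $Q(A)\cong Q(B)$, so we can assume this. Then $Q_j(A)\cong Q_j(B)$ for all $j$, and $q(A)=q(B)$. Put $t=\varphi_G(B)-\varphi_G(A)\ne0$. When we pass from $A$ to $B$, the mark of $2X$ at $G$ changes by $2t$. The mark of $Q=P+2X$ does not change, so that of $P$ changes by $-2t$. Hence
\[ \varphi_G(J_V(B))-\varphi_G(J_V(A))=2t\,V^+(q(A))-2t\,V^-(q(A))=2t\,V(q(A)). \]
By Lemma \ref{critical}.1, $J_V(A)\cong J_V(B)$ if and only if $V(q(A))=0$. It remains to use Lemma \ref{pairing} once more. $~\Box$

\subsection{Critical pairs with prescribed marks}

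We need to know that $q(A)$ takes sufficiently many values on the critical pairs identified by $Q$. For $1\le j\le k$, we define a polynomial in $x_1,\dots,x_{j-1}$ by
\[ f_j(x)=\Bigl(30+\sum_{i<j}2^ix_i\Bigr)^{2^j}. \]

\begin{lemma}\label{realize}
Let $x\in\N^k$ satisfy $x_j\ge f_j(x)$ for all $j$. Then there is a critical pair $(A,B)$ of $G_k$-sets such that $Q(A)\cong Q(B)$ and $q(A)=x$.
\end{lemma}

{\it Proof.}~ Let $G=G_k$ and $t=2$. As $G/2G\cong(\Z/2)^3$, formula (\ref{hall}) gives the following non-zero values of $\Delta_K$. For $K=G$ it is $2$, for the seven subgroups of index two it is $-1$, for the seven subgroups with quotient $(\Z/2)^2$ it is $1$, and for $K=2G$ it is $-2$. So $\Delta^-$ has seven orbits of size two and two orbits of size eight, while $\Delta^+$ has two fixed points and seven orbits of size four. Both sets have $30$ elements.

For $1\le j\le k$, let $O_j$ be the quotient $\Z/2^j$ of the last factor of $G$, considered as a $G$-set. For $m\in\N^k$ we put
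\[ A=\Delta^-+\sum_{j=1}^km_jO_j,\qquad B=\Delta^++\sum_{j=1}^km_jO_j. \]
This is a critical pair, by Lemma \ref{pairs}. We shall show
\begin{description}
\item[$(a)$] $Q(A)\cong Q(B)$;
\item[$(b)$] $\varphi_G(Q_j(A))=m_j+g_j$, where $g_j$ depends only on $m_1,\dots,m_{j-1}$, and $0\le g_j\le f_j(m)$.
\end{description}

Ad $(a)$. A fixed unordered pair either consists of fixed points or is an orbit of size two. The set $A$ has no fixed points and $7+m_1$ orbits of size two. The set $B$ has two fixed points and $m_1$ orbits of size two. Hence
\[ \varphi_G(Q(A))=7+m_1,\qquad\varphi_G(Q(B))=(3+m_1)+2\cdot2. \]
These numbers are equal, and Lemma \ref{critical}.1 applies.

Ad $(b)$. An element of $Q_j(A)$ is a nested unordered pair. By its {\em support} we mean the set of points of $A$ that occur in it. The support has at most $2^j$ points, and the support of a fixed element is invariant. Put
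\[ A_j=\Delta^-+\sum_{i<j}m_iO_i,\qquad g_j=\varphi_G(Q_j(A_j)). \]
All the orbits of $A$ outside $A_j$ have at least $2^j$ points. So a fixed element of $Q_j(A)$ either belongs to $Q_j(A_j)$, or its support is one of the $m_j$ copies of $O_j$.

The elements with support $O_j$ are the complete unordered binary trees of depth $j$ whose leaves are labelled bijectively by $O_j$. We claim that a cyclic group acting transitively on $2^j$ points fixes exactly one such tree. This is clear for $j=0$. For $j>0$, by transitivity, a generator must exchange the two main subtrees of a fixed tree. Their sets of leaves are therefore the two orbits of the subgroup of index two. A fixed tree thus amounts to a tree on one of these orbits that is fixed by this subgroup, the other subtree being its image under the generator. The claim follows by induction, and so $\varphi_G(Q_j(A))=m_j+g_j$.

Let $y=|A_j|=30+\sum_{i<j}2^im_i$. Then $|Q(A_j)|=y(y+1)/2+2y\le y^2$. Moreover $|P(Y)|\le|Y|^2$ for every set $Y$. Hence $g_j\le|Q_j(A_j)|\le y^{2^j}=f_j(m)$. This proves $(b)$.

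Now we choose $m_j=x_j-g_j$, successively for $j=1,\dots,k$. If $0\le m_i\le x_i$ for all $i<j$, then $0\le g_j\le f_j(m)\le f_j(x)\le x_j$, and so $0\le m_j\le x_j$. Thus $m\in\N^k$, and $q(A)=x$ by $(b)$. $~\Box$

\vskip 2mm

{\it Proof of Theorem \ref{main}.}~ Let $k=2l$. We define polynomials $y_j(x)=x_j-f_j(x)$ and
\[ V(x)=D\bigl(y_1(x)-y_2(x),\ \dots,\ y_{k-1}(x)-y_k(x)\bigr), \]
and we put $F_D=\Phi_V$. An expression for this functor can clearly be computed from $D$.

$1\Rightarrow2$. Write a zero of $D$ as $(n_1-n_2,\dots,n_{k-1}-n_k)$ with $n_j\in\N$. Define $x_j=n_j+f_j(x)$ by recursion on $j$. Then $x_j\ge f_j(x)$ for all $j$, and $V(x)=0$. By Lemma \ref{realize}, there is a critical pair $(A,B)$ of $G_k$-sets with $Q(A)\cong Q(B)$ and $q(A)=x$. By Lemma \ref{switch}, $F_D(A)\cong F_D(B)$.

$2\Rightarrow3$ follows from Proposition \ref{criterion}.

$3\Rightarrow1$. By Lemma \ref{critical}.2, there is a critical pair $(A,B)$, for some group $G$, such that $F_D(A)\cong F_D(B)$. By Lemma \ref{switch}, $V(q(A))=0$. The numbers $y_j(q(A))$ are integers, so $D$ has an integer zero. $~\Box$

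\vskip 2mm

{\bf Remark} Sums are essential in our construction of $F_D$. We do not know whether cancellability is decidable for a single quotient $X^n/H$. Theorems \ref{sym} and \ref{cyclic} show that both answers occur already for transitive groups $H$.

\section{Appendix}

We list here the known facts that were used above. For the M\"obius function and the Gaussian coefficients see \cite{Ha} and \cite{St}.

\subsection{The M\"obius function and Gaussian coefficients}

Let $K$ be a subgroup of an abelian group $G$. Then $\mu(K,G)=0$ unless $G/K$ is of the form $\prod_p(\Z/p)^{k_p}$, and in that case
\begin{equation}\label{hall}
\mu(K,G)=\prod_p(-1)^{k_p}p^{\binom{k_p}2}.
\end{equation}

The Gaussian coefficient $\gauss kj_p$ is the number of subgroups of order $p^j$ in $(\Z/p)^k$, and also the number of subgroups of index $p^j$. For $0\le j\le k$ it is congruent to $1$ modulo $p$. For fixed $p$ and $j$ it is $O(p^{kj})$. We have
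\begin{equation}\label{binomial}
\sum_{i=0}^j\gauss ji_p\,p^{\binom i2}x^i=\prod_{i=0}^{j-1}(1+p^ix)
\end{equation}
and
\begin{equation}\label{partial}
\sum_{i=0}^k(-1)^ip^{\binom i2}\gauss{s+1}i_p=(-1)^kp^{\binom{k+1}2}\gauss sk_p.
\end{equation}
The second identity follows by induction on $k$ from the recurrence $\gauss{s+1}k_p=\gauss s{k-1}_p+p^k\gauss sk_p$.

\subsection{Product expansions}\label{products}

Let $e(z)=1+z+\cdots$ have integer coefficients. Every series in $1+z\Z[[z]]$ can be written uniquely as $\prod_{d\ge1}e(z^d)^{m_d}$ with $m_d\in\Z$, and the same holds modulo $z^n$, with $d<n$. Indeed, $e(z^d)^{m}\equiv1+mz^d\pmod{z^{d+1}}$, so the exponents are determined one after another.

\subsection{Hilbert's tenth problem}\label{dprm}

By the theorem of Davis, Putnam, Robinson and Matiyasevich, cf.\ \cite{M}, there is a polynomial $U\in\Z[w,v_1,\dots,v_l]$ with the following property. For $w\in\N$, the polynomial $U(w,-)$ has a zero in $\Z^l$ if and only if the Turing machine with index $w$ halts on the empty input. The theorem is usually stated for zeros in natural numbers. One passes to integers by replacing each unknown with a sum of four squares.

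\end{document}
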